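\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\large \bf Spacetime Symmetries, Quantum Linearity \\ and the Observed Information}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.1in}

\begin{abstract}
In the information-theoretic derivation of quantum mechanics, the Fisher measure gives the linear Schr\"odinger equation and other measures give nonlinear equations. Parwani argued from examples that such nonlinearities must break spacetime symmetries. The extent of this link is determined here. For measures with one term per coordinate it is proved for every smooth homogeneous measure of finite range, local or not: invariance under one oblique rotation or Lorentz boost forces the Fisher form along the axes involved. For measures with one term per particle, rotations no longer suffice, but separation of the centre of mass forces linearity, with the same Planck constant for all particles. In general, however, the link fails. For any convex decreasing function $\varphi$, the measure $\int p\,\tr\varphi(\nabla^2\ln p)$ decreases under mixing and gives an equation that is homogeneous, separable and Galilean invariant, with an exactly decoupled centre of mass. These are shown to be the only local, analytic, homogeneous, isotropic and separable measures that obey the log-sum inequality, however many derivatives are allowed. The Fisher measure is the only polynomial one among them.
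\end{abstract}

\vspace{0.3in}

\section{Inference and the Choice of Measure}

A classical ensemble, with probability density $p$ and Hamilton-Jacobi function $S$, acquires quantum dynamics when a measure of information $I(p)$ is added to its action \cite{frieden,reg}. For $N$ particles the action is
\begin{equation}
\Phi=\int dt\,\Big\{\int p\,\Big(\dot S+\sum_j\frac{|\nabla_jS|^2}{2m_j}+V\Big)dx+I(p)\Big\}. \label{action}
\end{equation}
Varying $S$ gives the continuity equation. Varying $p$ gives the Hamilton-Jacobi equation with an extra potential $Q=\delta I/\delta p$. Throughout, $p$ is smooth and positive, $u=\ln p$, and $\nabla^2u$ denotes the Hessian matrix while $\Delta u$ is its trace. For a constant symmetric matrix $A$, the Fisher measure and its potential are
\begin{equation}
I_A=\int p\,\nabla u\cdot A\nabla u\,dx,\qquad Q_A[u]=-2\tr(A\nabla^2u)-\nabla u\cdot A\nabla u. \label{fisher}
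\end{equation}
A potential that differs from some $Q_A$ by a constant will be said to have the {\it Fisher form}. When $A=\hbar^2/8m_j$ on the coordinates of particle $j$, this is the usual quantum potential $Q_B$. For a general measure, $\psi=\sqrt p\,e^{iS/\hbar}$ obeys
\begin{equation}
i\hbar\dot\psi=\Big[-\sum_j\frac{\hbar^2}{2m_j}\Delta_j+V\Big]\psi+(Q-Q_B)\,\psi. \label{nls}
\end{equation}

Parwani \cite{par1} replaced the Fisher measure by a sum of Kullback-Leibler distances, one for each Cartesian coordinate, between $p$ and its shift along that coordinate. The resulting nonlinear equation is homogeneous and separable, but it is not invariant under rotations, and its relativistic version is not Lorentz invariant. Several related measures behave in the same way. He therefore proposed that any information measure other than Fisher's breaks spacetime symmetries, so that these symmetries and quantum linearity stand or fall together. The evidence was a list of examples and some heuristic arguments.

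The uniqueness theorems for the Fisher measure do not settle this proposal, because they restrict the derivatives from the start. Hall and Reginatto \cite{hall} use first derivatives and a scaling law. Parwani's later axioms \cite{par2} allow at most two derivatives in any term. Dunkley \cite{dunkley} treats convex first-derivative terms and imposes a linearity condition. V\'an \cite{van} classified additive isotropic measures of first order and gave examples of second order, leaving their concavity open. Convex measures of higher order are known \cite{lions,bobkov}, as are nonlinear equations that are separable and Galilean invariant \cite{bbm,dg,pusz,svet}. The question is whether one measure can have all of these properties.

This paper answers the question without fixing the number of derivatives. Section (2) proves a rigidity theorem for possibly nonlocal measures with one term for each subsystem. Section (3) uses it to establish the proposed link for the construction of \cite{par1}, and to find the condition that replaces rotational invariance when the subsystems are whole particles. Section (4) presents a family of measures for which the link fails. Section (5) proves that, under conditions listed there, this family is complete. The last two sections summarise the results and state what remains open.

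\section{Measures with one term for each subsystem}

Consider first one subsystem with a Euclidean configuration space $E$. Its potential is a map $u\mapsto Q[u]$ between smooth real functions on $E$. It is assumed to have the following properties.

\begin{itemize}
\item $[P1]$ {\it Translation invariance and homogeneity.} For $a\in E$ and $c\in\R$, $Q[u(\cdot+a)+c]=Q[u](\cdot+a)$.

\item $[P2]$ {\it Finite range.} The number $Q[u](0)$ depends only on the restriction of $u$ to a fixed ball. It is a continuously differentiable function of that restriction in some $C^k$ norm.

\item $[P3]$ {\it Variational origin.} The linearisation $D_uf=\frac{d}{d\epsilon}Q[u+\epsilon f]\big|_{\epsilon=0}$ satisfies
\begin{equation}
\int e^u\,g\,D_uf\,dx=\int e^u\,f\,D_ug\,dx \label{helm}
\end{equation}
for smooth $f,g$ of compact support.
\end{itemize}

Equation (\ref{helm}) is the symmetry of the second variation of $I$ in the directions $pf$ and $pg$. By $[P2]$ it still holds if only one of $f,g$ has compact support. Also by $[P2]$, $f\mapsto(D_uf)(x)$ is a distribution of compact support. Its Laplace transform is entire, so $D_u$ is determined by its action on real exponentials. By $[P1]$, $D_u1=0$.

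These conditions hold for the Kullback-Leibler measure of \cite{par1} and for its symmetrised, $q$-deformed and regularised versions. They hold for any measure $\int pH$ in which $H$ is a smooth function of finitely many shifted derivatives and differences of $u$. Neither positivity nor a particular long-wavelength limit is assumed. Because the range is finite, it does not matter whether $e^u$ is normalisable.

\subsection{A criterion for linearity}

The Fisher form can be recognised from the response of $Q$ when $p$ is multiplied by an exponential.

\begin{lemma} \label{tilt}
Let $Q$ satisfy $[P1$--$P3]$. Suppose that for each $\lambda\in E$ the difference $Q[u+\lambda\cdot x](0)-Q[u](0)$ is an affine function of $u$. Then $Q$ has the Fisher form.
\end{lemma}

\pf By $[P1]$ and $[P2]$, the hypothesis gives
\begin{equation}
D_{u+\lambda\cdot x}=D_u+K_\lambda, \label{shift}
\end{equation}
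where $K_\lambda$ is a convolution with a compactly supported distribution and does not depend on $u$. Write $K_\lambda e^{\xi\cdot x}=\nu(\lambda,\xi)e^{\xi\cdot x}$. Applying (\ref{shift}) twice shows that $\nu$ is additive in $\lambda$. It is continuous by $[P2]$, and so it is linear in $\lambda$. Moreover $\nu(\lambda,0)=0$.

Use (\ref{helm}) at $u+\lambda\cdot x$, with $f=1$ and $g$ of compact support. With $p=e^u$ this gives
\[
\int p\,e^{\lambda\cdot x}\,(D_ug+K_\lambda g)\,dx=0 .
\]
By (\ref{helm}) at $u$, the first term equals $\int p\,g\,D_ue^{\lambda\cdot x}dx$. Since $g$ is arbitrary,
\begin{equation}
D_ue^{\lambda\cdot x}=-p^{-1}K_\lambda^{T}\big(p\,e^{\lambda\cdot x}\big), \label{key}
\end{equation}
where the transpose acts by $K^T_\lambda e^{\xi\cdot x}=\nu(\lambda,-\xi)e^{\xi\cdot x}$.

Evaluate (\ref{key}) at $u=\mu\cdot x$ and at $u=0$, and subtract. By (\ref{shift}),
\begin{equation}
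\nu(\mu,\lambda)=\nu(\lambda,-\lambda)-\nu(\lambda,-\lambda-\mu). \label{nu}
\end{equation}
The left side is linear in $\mu$. Hence $\nu(\lambda,\xi)$ is affine in $\xi$, and in fact linear because it vanishes at $\xi=0$. Equation (\ref{nu}) then reads $\nu(\mu,\lambda)=\nu(\lambda,\mu)$. Thus $K_\lambda=-2\lambda\cdot A\nabla$ for a symmetric matrix $A$.

Now (\ref{key}) states that $D_uf=-2p^{-1}\nabla\cdot(pA\nabla f)$ for every exponential $f$, and therefore for every $f$. Finally,
\[
Q[u]-Q[0]=\int_0^1D_{tu}u\,dt=Q_A[u].
\]
\eop

\subsection{Two ways of splitting one system}

Let the full configuration space be $E_1\oplus\dots\oplus E_N$, with points $x=(x_1,\dots,x_N)$. Give each summand its own potential $Q_j$ satisfying $[P1$--$P3]$, and set
\begin{equation}
Q[u](x)=\sum_jQ_j\big[u(x_1,\dots,x_{j-1},\,\cdot\,,x_{j+1},\dots,x_N)\big](x_j). \label{sum}
\end{equation}
This is the potential obtained by applying each measure in its own variable, integrating over the other variables, and adding. It is the rule used in \cite{par1}, where the $E_j$ are coordinate axes. Rules of this type appear in \cite{wein,gs}.

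Let $y=\pi x$ and $z=\pi'x$ together form another linear coordinate system. Say that $Q$ {\it separates in} $(y,z)$ if, for all smooth $U$ and $W$, the potential $Q[U(y)+W(z)]$ is a function of $y$ plus a function of $z$. If the kinetic energy and $V$ split in these coordinates, this condition is necessary for product wavefunctions to remain products. Otherwise the Hamilton-Jacobi equation produces a non-additive phase at first order in time.

\begin{theorem} \label{rigid}
Suppose that the potential (\ref{sum}) separates in $(y,z)$. If both $\pi$ and $\pi'$ are injective on $E_j$, then $Q_j$ has the Fisher form.
\end{theorem}

\pf Put $\Psi(U,W)=Q[U+W](0)$. This depends only on $U$ and $W$ in fixed balls about the origin, so both may be cut off to have compact support. For sufficiently distant $y_0$ and $z_0$, the values of $Q[U+W]$ at $(0,0)$, $(0,z_0)$, $(y_0,0)$ and $(y_0,z_0)$ are then $\Psi(U,W)$, $\Psi(U,0)$, $\Psi(0,W)$ and $\Psi(0,0)$. Separation gives
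\begin{equation}
\Psi(U,W)=\Psi(U,0)+\Psi(0,W)-\Psi(0,0). \label{pex}
\end{equation}
On the other hand, (\ref{sum}) gives
\[
\Psi(U,W)=\sum_iQ_i\big[(U\circ\pi+W\circ\pi')|_{E_i}\big](0).
\]

Fix $\lambda\in E_j$. The linear function $\lambda\cdot x_j$ can be written as $\alpha\cdot y+\beta\cdot z$, and it vanishes on every $E_i$ with $i\ne j$. Adding $\alpha\cdot y$ to $U$ and $\beta\cdot z$ to $W$ therefore changes only the $j$-th term. With $\Theta[f]=Q_j[f+\lambda\cdot x_j](0)-Q_j[f](0)$, one finds
\[
\Theta\big[(U\circ\pi+W\circ\pi')|_{E_j}\big]=\Psi(U+\alpha\cdot y,\,W+\beta\cdot z)-\Psi(U,W).
\]
By (\ref{pex}), the right side is a function of $U$ plus a function of $W$. By injectivity, any smooth $f$ and $g$ on $E_j$ are restrictions of some $U\circ\pi$ and $W\circ\pi'$. Hence
\[
\Theta[f+g]=\Theta[f]+\Theta[g]-\Theta[0].
\]
Since $\Theta$ is continuous it is affine, and Lemma \ref{tilt} applies. \eop

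The device of removing all terms but one by a finite difference comes from the proof of the Darmois-Skitovich theorem \cite{klr}. Here it is applied to functionals rather than to characteristic functions.

\section{Spacetime symmetries}

\subsection{Rotations and boosts}

\begin{corollary} \label{axes}
Let the $E_j$ in (\ref{sum}) be the coordinate axes of configuration space or of spacetime. Suppose that $Q[u\circ\Lambda]=Q[u]\circ\Lambda$ for one invertible linear map $\Lambda$. Then $Q_j$ has the Fisher form for each axis that $\Lambda$ does not map onto a coordinate axis.
\end{corollary}

\pf The image of the $j$-th axis has at least two nonzero components. Let $y$ be one of these components of $\Lambda x$, and let $z$ consist of all the other components. Both $y$ and $z$ are injective on the $j$-th axis. By (\ref{sum}) and $[P1]$, $Q$ separates with respect to any partition of the original coordinates. By covariance it then separates in $(y,z)$, and Theorem \ref{rigid} applies. \eop

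One rotation through an angle that is not a multiple of $\pi/2$, or one boost with nonzero velocity, thus forces the Fisher form on both axes of its plane. For one particle, the full rotation or Lorentz group also makes $A$ proportional to the inverse metric, since covariance of $Q_A$ means $\Lambda A\Lambda^T=A$. Only the constant $\hbar^2$ is left free. Positivity was not used, so the indefinite measure of the Klein-Gordon equation is included. This proves the link proposed in \cite{par1} for every measure satisfying $[P1$--$P3]$ that is assembled in the manner of that paper.

\subsection{The centre of mass}

The conclusion changes if the $E_j$ are the $d$-dimensional spaces of whole particles. Averaging the shift over unit vectors $w$ gives the one-particle measure
\begin{equation}
I={\cal E}\int p(x)\Big\langle\ln\frac{p(x)}{p(x+Lw)}\Big\rangle_w dx,\qquad {\cal E}L^2=\frac{d\,\hbar^2}{4m}. \label{avg}
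\end{equation}
Isotropic averages of this kind, in the limit of vanishing shift, were used by Yang \cite{yang}. At finite $L$, the measure (\ref{avg}) gives a nonlinear equation that is invariant under rotations. It is also invariant under Galilean boosts, as is any equation (\ref{nls}) with $V=0$ whose $Q$ obeys $[P1]$.

In the linear theory, however, Galilean invariance has a further consequence: the centre of mass of a composite body decouples from its internal state. This is not automatic in a nonlinear theory; see \cite{giulini} for the Schr\"odinger-Newton equation. For the potentials (\ref{sum}) it characterises linearity.

\begin{corollary} \label{com}
Consider $N\ge2$ particles with arbitrary positive masses and arbitrary one-particle potentials satisfying $[P1$--$P3]$. The potential (\ref{sum}) separates in centre-of-mass and relative coordinates if and only if
\[
Q_j=Q_{\Gamma/m_j}+{\rm const}
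\]
for all $j$, with a single symmetric matrix $\Gamma$. If in addition one of the measures is nonnegative and rotation invariant, then $\Gamma=\hbar^2/8$ for some $\hbar\ge0$. The dynamics is then the linear Schr\"odinger equation, or classical mechanics if $\hbar=0$.
\end{corollary}

\pf Let $M=\sum m_j$, $y=\sum m_jx_j/M$, and $z_j=x_j-x_N$ for $j<N$. Both $y$ and $z$ are injective on every $E_j$. If $Q$ separates, Theorem \ref{rigid} gives $Q_j=Q_{A_j}+{\rm const}$. For potentials of this form and $u=U(y)+W(z)$, the only term of $Q[u]$ that involves both $U$ and $W$ is
\[
-\frac2M\sum_{j<N}\nabla_yU\cdot(m_jA_j-m_NA_N)\nabla_{z_j}W .
\]
Taking $U$ and $W$ quadratic shows that $Q$ separates exactly when all the $m_jA_j$ are equal. Rotation invariance makes their common value $\Gamma$ a scalar, and positivity makes it nonnegative. \eop

Thus the universality of Planck's constant need not be assumed. The corollary also shows that the equations of \cite{par1}, and their isotropic version (\ref{avg}), entangle the centre of mass of some product states with the internal motion.

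\section{A nonlinear equation with unbroken symmetries}

The preceding results rely on the rule (\ref{sum}), which is not itself a principle of inference. It will now be dropped. From here on the coordinates are rescaled by $x_j\to\sqrt{m_j}\,x_j$. The kinetic metric on configuration space $\R^n$ is then Euclidean, and the passage to centre-of-mass and Jacobi coordinates is an orthogonal transformation.

The matrix $-\nabla^2u$ is the observed information of the location family $p(x-\theta)$, and its mean is the Fisher information matrix. Let $\varphi$ be a real-analytic, convex, non-increasing function on $\R$, and define
\begin{equation}
I_\varphi(p)=\int p\,\tr\varphi(\nabla^2u)\,dx. \label{Iphi}
\end{equation}
Since $\delta\tr\varphi(B)=\tr(\varphi'(B)\,\delta B)$, the potential is
\begin{equation}
Q_\varphi=\tr\varphi(\nabla^2u)+\frac1p\sum_{i,j}\partial_i\partial_j\big(p\,\varphi'(\nabla^2u)_{ij}\big). \label{Qphi}
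\end{equation}
The choice $\varphi(s)=-\hbar^2s/8$ gives $Q_B$. In the rest of this section $\varphi$ is normalised by $\varphi(0)=0$ and $\varphi'(0)=-\hbar^2/8$. An example is
\begin{equation}
\varphi(s)={\cal E}\big(e^{-\ell^2s/2}-1\big),\qquad{\cal E}\ell^2=\frac{\hbar^2}4. \label{example}
\end{equation}
A particle of mass $m$ then has the length scale $L=\ell/\sqrt m$. The relation ${\cal E}L^2=\hbar^2/4m$ of \cite{par1} reappears, with an energy ${\cal E}$ common to all particles.

The measure (\ref{Iphi}) and the corresponding equation (\ref{nls}) have the following properties.

\begin{enumerate}
\item {\it Mixing destroys information.} Let $p=p_1+p_2$, $u_i=\ln p_i$ and $\theta_i=p_i/p$. Direct differentiation gives
\[
\nabla^2u=\theta_1\nabla^2u_1+\theta_2\nabla^2u_2+\theta_1\theta_2\,\nabla(u_1-u_2)\otimes\nabla(u_1-u_2),
\]
which is a case of Louis' missing-information identity \cite{louis}. By Jensen's inequality, $\tr\varphi(B)$ is the maximum of $\sum_i\varphi(e_i\cdot Be_i)$ over orthonormal bases (Peierls' inequality). It is therefore convex in $B$, and it does not increase when a positive semidefinite matrix is added to $B$. Hence, at every point,
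\begin{equation}
p\,\tr\varphi(\nabla^2u)\le p_1\tr\varphi(\nabla^2u_1)+p_2\tr\varphi(\nabla^2u_2). \label{logsum}
\end{equation}
In particular, averaging $p$ over random translations cannot increase $I_\varphi$.

\item {\it Positivity and the linear limit.} Put $\vartheta(s)=\varphi(s)+\hbar^2s/8$, which is nonnegative by convexity. Up to the total derivative $(\hbar^2/8)\Delta p$, the integrand of (\ref{Iphi}) is
\[
p\,\Big[\frac{\hbar^2}8|\nabla u|^2+\tr\vartheta(\nabla^2u)\Big].
\]
The measure is thus the Fisher measure plus a nonnegative term. For (\ref{example}) this term tends to zero pointwise as $\ell\to0$.

\item {\it Homogeneity and conservation.} $Q_\varphi$ is unchanged when $\psi$ is multiplied by a constant. The continuity equation is the usual one, and plane waves remain solutions.

\item {\it Symmetry.} $Q_\varphi$ is covariant under translations and under all of $O(n)$. The free equation is therefore invariant under the full Galilei group, parity and time reversal.

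\item {\it Separability.} Suppose that $u=U(y)+W(z)$ for an orthogonal splitting of $\R^n$. Then $\nabla^2u$ and $\varphi'(\nabla^2u)$ are block diagonal, and each block depends only on its own variables. Both $\tr\varphi(\nabla^2u)$ and $Q_\varphi$ are therefore sums of the corresponding expressions for $U$ and $W$. If $V$ splits in the same way, a product of solutions is a solution.

\item {\it Composite bodies.} Property 5 applies to centre-of-mass and Jacobi coordinates. For a product state and a potential $V$ that splits accordingly, the centre of mass of any cluster obeys the one-particle equation with the total mass and the same function $\varphi$.
\end{enumerate}

With the choice (\ref{example}), the measure meets the conditions [C1--C3] of \cite{par1}: positivity and locality, homogeneity, and the Fisher limit. It also obeys the mixing inequality of the Kullback-Leibler distance. Yet it breaks no Galilean symmetry, so the proposed link is false in general. There is no conflict with Corollary \ref{com}, because $Q_\varphi$ involves mixed derivatives and is not of the form (\ref{sum}) on entangled states.

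\subsection{Gaussian states}

In one dimension, take $V=\omega^2x^2/2$, a centred Gaussian $p$ of width $\sigma(t)$, and $S=\dot\sigma x^2/2\sigma+S_0(t)$. The continuity equation holds identically. With $b=u''=-\sigma^{-2}$,
\[
Q_\varphi=\varphi(b)+\varphi'(b)\,(b^2x^2+b).
\]
The constant part of the Hamilton-Jacobi equation fixes $S_0$, and its quadratic part is
\begin{equation}
\ddot\sigma=-\omega^2\sigma-\frac{2\varphi'(-\sigma^{-2})}{\sigma^3}. \label{width}
\end{equation}
This conserves $E=\dot\sigma^2/2+\omega^2\sigma^2/2+\varphi(-\sigma^{-2})$. Since $\varphi(-\sigma^{-2})\ge\hbar^2/8\sigma^2$, these exact solutions exist for all time. Minimising $E$ gives a stationary state. For (\ref{example}) its energy is
\begin{equation}
E=\frac{\hbar\omega}2+\frac{(\hbar\omega)^2}{32\,{\cal E}}+O({\cal E}^{-2}), \label{shiftE}
\end{equation}
independently of the mass.

Some nonlinear equations are linear equations in disguise, related to them by transformations that preserve $|\psi|^2$ \cite{dgn}. That is not so here. For $\omega=0$, equation (\ref{width}) gives
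\[
\frac{d^2\sigma^2}{dt^2}=4E+4\big(b\varphi'(b)-\varphi(b)\big).
\]
Under the free linear Schr\"odinger equation the left side is constant, whatever the mass and the value of $\hbar$. Here $\ddot\sigma>0$, so $b$ sweeps out an interval. The right side can then be constant only if $\varphi''=0$ on that interval, and so everywhere. No transformation preserving $|\psi|^2$ can therefore turn the free equation into the linear Schr\"odinger equation unless $\varphi$ is linear.

\section{Uniqueness}

One may ask whether higher derivatives provide further symmetric measures. Consider a measure $I_n=\int p\,H_n\,dx$ on each $\R^n$, $n\ge1$, with potential $Q_n$, subject to the following conditions.

\begin{itemize}
\item $[A1]$ {\it Locality and homogeneity.} $H_n$ is a real-analytic function of the derivatives of $u$ of orders $1,\dots,k_n$, defined for all values of these derivatives. The finite order $k_n$ is arbitrary.

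\item $[A2]$ {\it Isotropy.} $H_n[u\circ R]=H_n[u]\circ R$ for all $R\in O(n)$.

\item $[A3]$ {\it Separability of the measure and of the equation.} For $u=U(y)+W(z)$ with $y\in\R^n$ and $z\in\R^{n'}$,
\[
H_{n+n'}[u]=H_n[U]+H_{n'}[W],\qquad Q_{n+n'}[u]=Q_n[U]+Q_{n'}[W].
\]

\item $[A4]$ {\it Log-sum inequality.} For $p=p_1+p_2$, at every point,
\[
p\,H_n[\ln p]\le p_1H_n[\ln p_1]+p_2H_n[\ln p_2].
\]
\end{itemize}

Condition $[A2]$ says that the measure uses no structure other than the kinetic metric. Apart from analyticity, $[A1]$, $[A2]$ and the first half of $[A3]$ correspond to the locality, homogeneity, symmetry and separability axioms of \cite{par2}. The second half of $[A3]$ is the separation property of the dynamics \cite{bbm,gs}. The axiom of \cite{par2} that forbids higher derivatives is dropped. In its place is $[A4]$, which says that forgetting how an ensemble was prepared cannot create information in any region. Both the Fisher and the Kullback-Leibler densities obey this inequality.

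\begin{theorem} \label{class}
Conditions $[A1$--$A4]$ hold if and only if, for all $n$,
\begin{equation}
H_n=\tr\varphi(\nabla^2u)+\kappa\,\frac{\Delta p}p, \label{answer}
\end{equation}
where $\varphi$ is a real-analytic, convex, non-increasing function on $\R$ and $\kappa$ is a constant. Neither depends on $n$. In particular $Q_n=Q_\varphi$.
\end{theorem}

The second term of (\ref{answer}) contributes only a total derivative to the action.

\subsection{Proof of the classification}

Sufficiency follows from properties 1, 4 and 5 of Section (4), which do not use the normalisation of $\varphi$. The term $\Delta p/p$ is isotropic and additive, and it satisfies $[A4]$ with equality. The function $\tr\varphi(B)$ is analytic in $B$ by Cauchy's integral formula.

For necessity, one elementary fact is used repeatedly.

\medskip\noindent
$(*)$ {\it For $n\ge2$, a continuous $O(n)$-invariant function that is a sum of functions of the separate coordinates has the form $f(\mu)=f(0)+c|\mu|^2$.}
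\medskip

\noindent
Indeed, if $f(\mu)-f(0)=F(|\mu|^2)$, then $F(s+t)=F(s)+F(t)$ for $s,t\ge0$.

Fix $n\ge2$, and let $k$ be a bound on the order of $H_n$. Regard $G=pH_n$ as a function of the jet $J=(\partial^\alpha p)_{|\alpha|\le k}$, on the half-space $J^0=p>0$. It is analytic and homogeneous of degree one, and $[A4]$ makes it convex. Write $G_\alpha=\partial G/\partial J^\alpha$ and $dG_J(J')=\sum_\alpha G_\alpha(J)J'^{\alpha}$. Convexity and Euler's relation give the tangent inequality
\begin{equation}
dG_J(J')\le G(J'),\qquad\mbox{with equality at }J'=J. \label{tangent}
\end{equation}
The potential is $Q_n=\sum_\alpha(-\partial)^\alpha G_\alpha$.

\medskip\noindent
{\it Step 1: Exponential densities.} Let $J_\mu=(\mu^\alpha)$ be the jet of $e^{\mu\cdot x}$ at the origin. Each $G_\alpha$ is homogeneous of degree zero, so it is constant in $x$ when evaluated on an exponential. Thus $Q_n[\mu\cdot x]=G_0(J_\mu)$. By $[A2]$, $[A3]$ and $(*)$,
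\begin{equation}
G(J_\mu)=H_n[\mu\cdot x]=g_0+g_2|\mu|^2,\qquad G_0(J_\mu)=q_0+q_2|\mu|^2, \label{quad}
\end{equation}
for some constants $g_0,g_2,q_0,q_2$.

\medskip\noindent
{\it Step 2: The tangent at an exponential depends polynomially on the exponent.} Set $T(\mu,\lambda)=dG_{J_\mu}(J_\lambda)$, which is a polynomial in $\lambda$. For a unit vector $w$ and real $r$, the density $e^{\mu\cdot x}(1+\epsilon e^{rw\cdot x})$ has the jet $J_\mu+\epsilon J_{\mu+rw}$. It is the product of a function of $w\cdot x$ and an exponential in the orthogonal directions. Apply $[A2]$ and $[A3]$ to this product and differentiate at $\epsilon=0$. The result is
\begin{equation}
T(\mu,\mu+rw)=G(J_\mu)+\sum_{j=1}^k c_j(\mu\cdot w)\,r^j, \label{cj}
\end{equation}
where $c_j(t)$ is the partial derivative of $H_1$ with respect to $u^{(j)}$, evaluated at $u(x)=tx$. The order of $H_1$ is at most $k$ by $[A3]$.

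For fixed $\mu$, the number $c_j(\mu\cdot w)$ is the value at $\xi=w$ of the degree-$j$ part of the polynomial $\xi\mapsto T(\mu,\mu+\xi)$. Choose $\mu=(M,0,\dots,0)$ and $w=(\cos\theta,\sin\theta,0,\dots,0)$. Then $c_j(M\cos\theta)$ is an even trigonometric polynomial of degree at most $j$, and hence a polynomial in $\cos\theta$ of degree at most $j$. Since $M$ is arbitrary, $c_j$ is a polynomial on $\R$.

Now fix a unit vector $w$. By (\ref{quad}) and (\ref{cj}),
\[
\tau(t,s)\equiv T(tw,sw)=\sum_{j=0}^k\tau_j(t)\,s^j
\]
is a polynomial in both variables. Here $\tau_j(t)=dG_{J_{tw}}(v_j)$, where $v_j$ has the components $w^\alpha$ for $|\alpha|=j$ and zero otherwise. In particular $\tau_0(t)=q_0+q_2t^2$.

\medskip\noindent
{\it Step 3: This tangent involves only two derivatives.} For $j\ge1$ and $M>0$, use (\ref{tangent}) with $J=J_{tw}$ and $J'=J_0\pm Mv_j$, where $J_0$ is the jet of the uniform density. This gives
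\[
\tau_0(t)\pm M\tau_j(t)\le G(J_0\pm Mv_j).
\]
The right side does not depend on $t$, so $\limsup_{|t|\to\infty}|\tau_j(t)|/t^2\le|q_2|/M$. As $M$ is arbitrary, the polynomial $\tau_j$ has degree at most one. Therefore
\[
\tau(t,s)=q_2t^2+t\,R_1(s)+R_0(s)
\]
for some polynomials $R_0,R_1$. By (\ref{tangent}) and (\ref{quad}), the function $t\mapsto\tau(t,s)$ attains its maximum $g_0+g_2s^2$ at $t=s$. This determines $R_1$ and $R_0$:
\[
\tau(t,s)=g_0+g_2s^2+q_2(t-s)^2.
\]
It follows that $\tau_j=0$ for $j\ge3$.

\medskip\noindent
{\it Step 4: Removal of the higher derivatives.} Suppose that $k\ge3$. For any jet $J$, (\ref{tangent}) and (\ref{quad}) give
\[
\sum_{j=0}^k s^j\,dG_J(v_j)\le g_0+g_2s^2.
\]
Letting $s\to+\infty$ shows that $dG_J(v_k)\le0$. The function
\[
f(t)=G(J_0+tv_k)
\]
is therefore non-increasing, as well as convex. By Step 3, $f'(0)=\tau_k(0)=0$. So $f$ is constant for $t\ge0$, and by analyticity it is constant on all of $\R$.

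Now apply (\ref{tangent}) once more, with $J$ arbitrary:
\[
dG_J(J_0)+t\,dG_J(v_k)\le f(t)=f(0)\qquad\mbox{for all real }t.
\]
Hence $dG_J(v_k)=\sum_{|\alpha|=k}G_\alpha(J)w^\alpha=0$. This holds for every unit vector $w$, so $G_\alpha=0$ whenever $|\alpha|=k$. The order of $H_n$ is thus at most $k-1$. By repetition it is at most two. The same is true of $H_1$, by $[A3]$.

\medskip\noindent
{\it Step 5: Second-order measures.} Write $H_1=h(a,b)$ with $a=u'$ and $b=u''$. At a given point, choose axes that diagonalise $B=\nabla^2u$, with eigenvalues $b_i$. The second-order jet of $u$ is then that of a sum of one-variable quadratics, so that
\[
H_n=\sum_ih(\partial_iu,b_i).
\]
When all the $b_i$ equal $b$, this expression is an $O(n)$-invariant function of $\nabla u$. By $(*)$,
\[
h(a,b)=\chi(b)+\kappa(b)\,a^2,
\]
with $\chi$ and $\kappa$ analytic.

Next apply $(*)$ to $\mu\mapsto Q_n[\,b|x|^2/2+\mu\cdot x\,](0)$. It shows that, on quadratic $u$, the potential $Q_1$ has degree at most two in $a$. On such $u$ one has
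\[
Q_1=h-{\cal D}h_a+{\cal D}^2h_b,\qquad{\cal D}=a+b\,\partial_a,
\]
where ${\cal D}$ represents the operator $p^{-1}\partial_x\,p$. The coefficient of $a^4$ is $\kappa'(b)$, so $\kappa$ is constant. Thus $H_n=\tr\chi(B)+\kappa|\nabla u|^2$. Since $|\nabla u|^2=\Delta p/p-\tr B$, this is (\ref{answer}) with $\varphi(s)=\chi(s)-\kappa s$.

Finally, take $n=1$ and $p=1$ in $[A4]$. The function $\varphi(p''-p'^2)$ must be convex in $(p',p'')$. At $p'=0$, its second derivatives with respect to $p''$ and $p'$ are $\varphi''$ and $-2\varphi'$. Hence $\varphi$ is convex and non-increasing. \eop

\subsection{Higher derivatives and the Fisher measure}

\begin{corollary} \label{poly}
If $[A1$--$A4]$ hold and $H_1$ is a polynomial in the derivatives of $\ln p$, of any order and degree, then every $Q_n$ has the Fisher form, with $A$ a nonnegative multiple of the identity.
\end{corollary}

\pf In this case $\varphi'$ is a polynomial that is non-decreasing and bounded above by zero. It is therefore a nonpositive constant. \eop

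Within the usual polynomial ansatz, then, higher derivatives need not be excluded by a separate axiom, because the log-sum inequality and separability exclude them. The corollary also explains why the family (\ref{Iphi}) is easily missed. Any truncation of its derivative expansion that keeps a nonlinear term violates the log-sum inequality.

The conclusion of Theorem \ref{class} fails if any one of the following three conditions is omitted.

\begin{enumerate}
\item Without $[A4]$, one may take $H=\tr(\nabla^2u)^2$, the familiar second-order Fisher information \cite{toscani}.

\item Without $[A2]$, one may take $H=\sum_i(\partial_iu)^4$.

\item Without separability of the equation, one may take
\[
H=(\Delta p/p)^2-\Delta^2p/p.
\]
This is isotropic. It is additive because the cross terms cancel, and $pH$ is convex. However $Q[\mu\cdot x]=-|\mu|^4$ is not additive.
\end{enumerate}

Analyticity was needed only to continue $f$ to negative $t$ in Step 4. For odd $k$ that step is unnecessary, since $s\to-\infty$ gives $dG_J(v_k)\ge0$ directly. The classification of measures of order at most three therefore holds with ``smooth'' in place of ``analytic''.

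\section{Summary of main results}

Whether spacetime symmetry implies quantum linearity depends on how the measure of a composite system is formed.

With one term for each coordinate, the link proposed in \cite{par1} is now a theorem. It covers all measures satisfying $[P1$--$P3]$, including nonlocal and indefinite ones, and it applies to Lorentz boosts as well as to rotations.

With one term for each particle, Galilean invariance permits nonlinearity. Linearity, with a universal Planck constant, then follows from the decoupling of the centre of mass.

Without either rule the link fails, even when the centre of mass decouples. Under conditions $[A1$--$A4]$ the possible theories are exactly those given by (\ref{Qphi}). They are labelled by one convex non-increasing function of the Hessian of $\ln p$, which is the same for every system. The linear theory is the only polynomial member of this family.

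\section{Perspectives}

In \cite{par1} the length scale of the nonlinearity was estimated from experimental limits on the violation of spacetime symmetries. Tests of isotropy place no limit on the family (\ref{Qphi}). Its effects would appear instead in isotropic quantities, such as the spreading law (\ref{width}) and the mass-independent shift (\ref{shiftE}).

Several questions remain open. Theorem \ref{class} concerns local measures, and isotropic nonlocal measures that are not of the form (\ref{sum}) have not been classified. It is also not known whether analyticity can be dispensed with at order four and above.

All the statements here concern nodeless wavefunctions. The potential (\ref{Qphi}) is in general singular at nodes, so the regularity condition [C4] of \cite{par1} is not claimed, and neither is well-posedness of the general initial value problem. Separability has been established for product states only. It does not answer the objections to nonlinear dynamics that are based on signalling with entangled states \cite{gisin}.

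Finally, for entire $\varphi$, replacing $\nabla^2u$ by $\partial^\mu\partial_\nu u$ in (\ref{Iphi}) gives a Lorentz invariant term for the Klein-Gordon action. That term contains higher time derivatives and, like the relativistic Fisher term, it is not convex. Whether it defines an acceptable relativistic dynamics has not been investigated here.

\end{document}
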